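\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\pre}{\mathsf{Pre}}
\newcommand{\ideals}{\mathsf{Ideals}}
\newcommand{\dc}{{\downarrow}}
\newcommand{\uc}{{\uparrow}}
\newcommand{\lex}{\leq_{\mathsf{lex}}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\eps}{\varepsilon}

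\begin{document}

\title{Well Behaved Transition Systems without Effective Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondin, Finkel and McKenzie proved coverability decidable for well behaved transition systems (WBTS), the monotone systems with no infinite antichain, provided that their ideals can be enumerated and computed with. This proviso fails for every ordering with uncountably many ideals, such as the lexicographical ordering on words. We weaken it, and prove that the weaker condition always holds for WBTS presented by synchronous automata on finite or infinite words or trees, and for semialgebraic WBTS. Coverability is therefore decidable for all these systems, with no assumption on their ideals. The main step is to define all ideals of an $\omega$-tree-automatic quasi-ordering without infinite antichains by one monadic second-order formula with parameters. We also show that coverability becomes undecidable if the transitions are rational, or if only the first-order theory is assumed decidable, and that, relative to oracles, no ordering with an infinite antichain can be allowed.
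\end{abstract}

\maketitle

\section{Introduction}

Well-structured transition systems (WSTS) \cite{Fin90,ACJT96,FS01} explain the decidability of coverability in many models by two properties: the transitions are monotone, and the states are well-quasi-ordered. Blondin, Finkel and McKenzie \cite{BFM17} observed that well-foundedness plays no role in the forward approach to coverability \cite{GRB06,FG09,BFM14}. They called a monotone system with no infinite antichain \emph{well behaved} (WBTS), and proved that coverability is decidable for every \emph{ideally effective} class of WBTS \cite[Cor.~4.4]{BFM17}. We know of no later strengthening of this theorem. The closest work, by Bollig, Finkel and Suresh \cite{BFS24}, relaxes monotonicity over a well-quasi-ordering and decides a restricted form of coverability.

Ideal effectiveness requires every ideal to have a finite code, because the algorithm enumerates ideals in search of an inductive invariant. This is harmless for a countable well-quasi-ordering, which has countably many ideals. For WBTS it is a real restriction: an ordering that contains a copy of $\mathbb{Q}$ has continuum many ideals. The theorem thus says nothing about the rationals, the reals, or words under the lexicographical ordering, although the last of these is proposed in the conclusion of \cite{BFM17} as the next case to study.

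Our main contribution is to remove all assumptions on ideals for systems presented by synchronous automata, as in regular model checking \cite{BJNT00} and automatic structures \cite{BG04}. We allow automata on infinite trees, which subsume those on finite words, infinite words and finite trees, and we call such systems \emph{regular}. Their state spaces may be uncountable. We show that \emph{coverability is decidable for the class of all regular WBTS}, and that their covers are regular sets.

To obtain this result together with that of \cite{BFM17}, we replace ideal effectiveness by a weaker condition, \emph{existential effectiveness}. Roughly, one must be able to confirm that suitable ideals exist, but need not name them. We prove that coverability is decidable under this condition (Theorem~\ref{thm:cover}), and that the condition holds (Theorem~\ref{thm:classes}) for
\begin{itemize}
\item every ideally effective class of WBTS,
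\item the class of all regular WBTS, and
\item the class of all semialgebraic WBTS.
\end{itemize}
Theorem~\ref{thm:cover} itself is a light reformulation of the argument of \cite{BFM17}. The work lies in the second item. It rests on Theorem~\ref{thm:def}: the ideals of a regular quasi-ordering without infinite antichains are all instances of one computable monadic second-order formula.

Several ideas in that proof have precedents. Recombining the blocks of a Ramsey factorization was used for $\omega$-automatic structures by Kaiser, Rubin and B\'ar\'any \cite{KRB08} and by Kuske \cite{Kus10}. A reduction to finitely many branches appears in the study of countable tree languages \cite{BKR09}. Infinite sequences of finite words or trees are encoded by single infinite objects in the evaluation of Ramsey quantifiers \cite{BGLZ22}. Limits along an ultrafilter are borrowed from the model theory of definable types.

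Our second contribution is to delimit these results. One might hope that coverability is decidable for every WBTS with a reasonable presentation. This is false: it is undecidable for rational (asynchronous) transducers over the lexicographical ordering, and for linear orderings whose systems have a uniformly decidable first-order theory. We also show that the absence of infinite antichains is the weakest condition on the ordering under which Theorem~\ref{thm:cover} holds relative to every oracle.

Our third contribution concerns termination, which is undecidable for WBTS in general, and was decided in \cite{BFM17} under both upward and downward monotonicity. For finitely branching regular WBTS, upward transitive monotonicity suffices. Boundedness remains undecidable.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:beyond} defines existential effectiveness, gives an example, and proves the definability theorem. Section~\ref{sec:cover} decides coverability, and Section~\ref{sec:limits} contains the negative results. Section~\ref{sec:term} treats termination and boundedness, and Section~\ref{sec:conc} lists open questions.

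\section{Preliminaries}\label{sec:prelim}

\subsection{Orderings}

Let $(X,\leq)$ be a quasi-ordered set. We write $\dc A$ and $\uc A$ for the downward and upward closures of $A\subseteq X$. An \emph{ideal} is a nonempty downward closed set in which any two elements have a common upper bound, and $\ideals(X)$ is the set of ideals. A subset $Y$ of an ideal $I$ is \emph{cofinal} if $\dc Y=I$. An ideal contained in a finite union of downward closed sets is contained in one of them. If $X$ has no infinite antichain, then every infinite sequence $(x_n)$ in $X$ has $x_n\leq x_{n'}$ for some $n\neq n'$.

\begin{thm}[\cite{ET43,Bon75,Fra86}]\label{thm:ET}
In a quasi-ordered set without infinite antichains, every downward closed set is a finite union of ideals.
\end{thm}

There is no cardinality restriction here. The proof for countable sets in \cite[Thm.~3.3]{BFM17} applies in general once the enumeration is replaced by a well-ordering.

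For finite or infinite words over a linearly ordered alphabet, write $u\prec v$ if they differ at some common position and $u$ has the smaller letter at the first such position. For finite words, $u\lex v$ means that $u$ is a prefix of $v$ or $u\prec v$.

\subsection{Transition systems and effectiveness}

An ordered transition system $\Sy=(X,\to,\leq)$ is \emph{monotone} if $x\to y$ and $x'\geq x$ imply $x'\to^* y'$ for some $y'\geq y$. Monotonicity is \emph{transitive} if $\to^*$ can be replaced by $\to^+$, \emph{strong} if it can be replaced by $\to$, and \emph{strict} if moreover $y'>y$ can be achieved when $x'>x$. A \emph{WBTS} is a monotone system with no infinite antichain.

We use $\post$, $\post^*$ and $\pre^*$ for immediate successors, successors and predecessors. A state $y$ is \emph{coverable} from $x$ if $y\in\dc\post^*(x)$. An \emph{invariant} is a downward closed set $D$ with $\post(D)\subseteq D$. In a monotone system, $\dc\post^*(A)$ is the least invariant containing $A$, and $X\setminus\pre^*(\uc B)$ is the largest invariant disjoint from $B$.

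A \emph{class} is a family of systems $\Sy_i$ indexed by a set of natural numbers. In each system, some states are \emph{named} by natural numbers. Algorithms receive an index and names as input, and need only be correct on valid inputs. A class is \emph{ideally effective} \cite{BFM17} if, uniformly in the index, all ideals are encoded by a recursive set of numbers, inclusion of ideals is decidable, and one can compute $\dc x$ from $x$ and a finite ideal decomposition of $\dc\post(I)$ from $I$.

\subsection{Trees and regular systems}

A \emph{node} is a word of $\{0,1\}^*$, and $u<v$ means that $u$ is a proper prefix of $v$. A \emph{branch} is a maximal chain of nodes. The \emph{cone} $C_u$ consists of $u$ and its descendants. A \emph{tree} is a labelling of all nodes by letters of a finite alphabet.

A relation between trees is \emph{regular} if it is accepted by a nondeterministic parity tree automaton reading all its arguments synchronously. A run is accepting if on each branch the largest priority seen infinitely often is even. By Rabin's theorem \cite{Rab69,Tho97}, the regular relations are effectively those definable in monadic second-order logic (MSO) over the binary tree, and the truth of MSO sentences is decidable.

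\begin{defi}
A system $(X,\to,\leq)$ is \emph{regular} if $X$ is a set of trees and $X$, $\to$ and $\leq$ are regular. It is given by automata, and its named states are the trees of $X$ with finitely many distinct subtrees.
\end{defi}

Each named state is MSO-definable. By padding, the definition includes all word-automatic, $\omega$-automatic and tree-automatic systems, and so all Presburger-definable ones. Non-injective presentations are included by taking the representatives as states.

A system is \emph{semialgebraic} if $X\subseteq\R^n$, $\to$ and $\leq$ are given by first-order formulas over the ordered field $\R$. Its named states are its rational points.

\section{Beyond Ideal Effectiveness}\label{sec:beyond}

The following structure is a variant of the completions of \cite{FG09,BFM14}. Its universe need not be countable.

\begin{defi}
The \emph{completion} of $\Sy=(X,\to,\leq)$ is the structure with universe $\ideals(X)$, a constant $\dc x$ for each named state $x$, and the relations
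\[
I\subseteq J,\qquad J\subseteq\dc\post(I),\qquad \post(I)\subseteq J_1\cup\dots\cup J_k\quad(k\geq0).
\]
A class is \emph{existentially effective} if some semi-algorithm, given an index $i$ and an existential first-order sentence $\varphi$, accepts exactly when $\varphi$ holds in the completion of $\Sy_i$.
\end{defi}

\subsection{An example of regular WBTS}

Consider the weighted VASS of \cite{BFM17} with words as weights. Let $\Sigma$ be a linearly ordered alphabet with at least two letters. States are triples $(c,\mathbf u,w)$ with $c$ in a finite set of control states, $\mathbf u\in\N^d$ and $w\in\Sigma^*$. Put
\[
(c,\mathbf u,w)\leq(c',\mathbf u',w')\iff c=c'\ \text{and}\ \bigl(\mathbf u<\mathbf u'\ \text{or}\ (\mathbf u=\mathbf u'\text{ and }w\lex w')\bigr).
\]
Each of finitely many rules changes the control state, adds a vector to $\mathbf u$ if the result is nonnegative, and applies to $w$ a total $\lex$-preserving function with a regular graph. For instance, a rule may prepend a letter to $w$, or replace $w$ by its maximum with a fixed word. It may also remove the first letter if that is the largest letter of $\Sigma$, and erase $w$ otherwise.

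These systems are regular and strongly monotone, and they have no infinite antichain by Dickson's lemma. They are not ideally effective, since the sets $\dc\{(c,\mathbf 0,w): w\text{ a prefix of }\alpha\}$, for $\alpha\in\Sigma^\omega$, are pairwise distinct ideals.

\subsection{Definability of ideals}

The rest of this section proves the following theorem.

\begin{thm}\label{thm:def}
From a parity tree automaton $\A$ one can compute an MSO formula $\theta(z,P)$ with the following property. If $\A$ accepts a quasi-ordering $\leq$ without infinite antichains on a set $X$ of trees, then for every ideal $I$ of $X$ there is a tree $P$ such that $I=\{z:\theta(z,P)\}$.
\end{thm}

Fix $\A$, with initial state $s_0$, and fix $I$. The relation $a\leq b$ is meaningful for arbitrary trees, and implies $a,b\in X$. We shall show that $I$ is approached from below along finitely many branches only, and that the approximants can be given a common tail on each of these branches.

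\subsubsection*{Types}
For $u<v$, the \emph{block} $[u,v)$ is $C_u\setminus C_v$. A \emph{region} is a block or a cone. The \emph{type} $\tau_R(a,b)$ of two trees on a region $R$ is defined as follows.
\begin{itemize}
\item $\tau_{C_u}(a,b)$ is the set of states from which $\A$ accepts the restriction of $(a,b)$ to $C_u$.
\item $\tau_{[u,v)}(a,b)$ is the set of triples $(s,c,s')$ for which $\A$ has a run on the restriction of $(a,b)$ to $[u,v)$ with state $s$ at $u$ and $s'$ at $v$, such that all infinite paths inside the block satisfy the parity condition, and $c$ is the largest priority on the path from $u$ to $v$, excluding $v$.
\end{itemize}
There are finitely many types, and $\tau_R(a,b)$ depends only on the labels in $R$. Composing runs, and taking the maximum of priorities, defines an associative product of types with
\[
\tau_{[u,w)}(a,b)=\tau_{[u,v)}(a,b)\,\tau_{[v,w)}(a,b),\qquad \tau_{C_u}(a,b)=\tau_{[u,v)}(a,b)\,\tau_{C_v}(a,b)
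\]
for $u<v<w$. Write $\tau$ for $\tau_{C_\eps}$. Then $a\leq b$ if and only if $s_0\in\tau(a,b)$.

Call an infinite sequence $t_0,t_1,\dots$ of block types \emph{accepting} if there are triples $(s_i,c_i,s_{i+1})\in t_i$, starting from the initial state, with $\limsup c_i$ even. Replacing finite groups of consecutive terms by their products does not affect acceptance. If $\eps=v_0<v_1<\cdots$, then $a\leq b$ if and only if the sequence of types $\tau_{[v_i,v_{i+1})}(a,b)$ is accepting.

Nodes $\eps=v_0<\dots<v_n$ on a branch $\pi$ partition the set of all nodes into the regions $[v_0,v_1),\dots,[v_{n-1},v_n),C_{v_n}$. A \emph{patchwork along $\pi$} is a tree obtained by choosing a tree for each of these regions, called its \emph{piece} there, and copying the labels of that piece on that region.

\subsubsection*{Common tails}

\begin{lem}\label{lem:tail}
Let $\pi_1,\dots,\pi_r$ be distinct branches. There is a tree $q$ such that the trees of $I$ that agree with $q$, for each $i$, on some cone rooted on $\pi_i$, form a cofinal subset of $I$.
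\end{lem}

\begin{proof}
Write $a\sim_i b$ if $a$ and $b$ agree on some cone rooted on $\pi_i$. We find $q_1,\dots,q_r$ in turn so that each set $Z_j=\{a\in I: a\sim_i q_i\text{ for all }i\leq j\}$ is cofinal. Since the branches diverge, a single $q$ with $q\sim_i q_i$ for all $i$ then exists.

Assume that $Z=Z_{j-1}$ is cofinal, where $Z_0=I$, and let $\pi=\pi_j$. A patchwork along $\pi$ with pieces in $Z$ belongs to $Z$ as soon as it belongs to $I$, because for $i<j$ a deep enough cone rooted on $\pi_i$ lies within one of its regions.

Suppose that no choice of $q_j$ works. Then $D_b=\dc\{a\in Z:a\sim_j b\}$ is a proper subset of $I$ for every $b$. As $I$ is directed and $Z$ is cofinal, there is a sequence $a_0\leq a_1\leq\cdots$ in $Z$ with
\begin{equation}\label{eq:escape}
a_n\notin D_{a_m}\quad\text{for all }m<n.
\end{equation}

Fix a large $M$. By the infinite Ramsey theorem there are nodes $\eps=v_0<v_1<\cdots$ on $\pi$ such that, for all $m,n\leq M$, the type $\tau_{[v_i,v_k)}(a_m,a_n)$ is the same for all $1\leq i<k$. These types are idempotent. Let $R_i=[v_i,v_{i+1})$. Colour each pair $m<n\leq M$ by the types of $(a_m,a_m)$, $(a_m,a_n)$, $(a_n,a_m)$ and $(a_n,a_n)$ on $R_0$ and on $R_1$. The number of colours does not depend on $M$. So, for $M$ large enough, the finite Ramsey theorem gives five trees all of whose pairs have the same colour. Rename them $a_0,\dots,a_4$, in order, which preserves \eqref{eq:escape}.

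Use the letters $\tL,\tE,\tG$ for ``less'', ``equal'' and ``greater''. For $m,n\leq4$, the type of $(a_m,a_n)$ now depends only on the letter $\xi$ that compares $m$ with $n$. It is some $\kappa_\xi$ on $R_0$, and some idempotent $e_\xi$ on every other $R_i$.

For $f\colon\N\to\{0,\dots,4\}$, let $a_f$ be the tree that agrees with $a_{f(i)}$ on each $R_i$. Let $(f:g)\in\{\tL,\tE,\tG\}^\omega$ be the word whose $i$th letter compares $f(i)$ with $g(i)$. Let $\Lg$ be the set of words $\sigma$ for which $\kappa_{\sigma_0},e_{\sigma_1},e_{\sigma_2},\dots$ is accepting. Then
\[
a_f\leq a_g\iff(f:g)\in\Lg .
\]
Constant functions show that $\tL^\omega,\tE^\omega\in\Lg$. In particular every $a_f$ is in $X$. By idempotence, $\Lg$ is closed under \emph{stretching}, that is, repeating each letter after the first finitely many times.

Let $f_0,f_1,\dots$ be the characteristic functions of pairwise disjoint infinite subsets of $\N$. As $X$ has no infinite antichain, $a_{f_n}\leq a_{f_{n'}}$ for some $n\neq n'$. So $\Lg$ contains a word with infinitely many letters $\tG$. Write it as $\sigma_0\gamma_0\tG\gamma_1\tG\gamma_2\cdots$ with finite words $\gamma_k$. The words
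\[
\sigma'=\sigma_0\gamma_0\prod_{k\geq1}\tG\,\gamma_k\,\tG^{|\gamma_k|}
\qquad\text{and}\qquad
\sigma''=\sigma_0\gamma_0\prod_{k\geq1}\tG\,\tG^{|\gamma_k|}\,\gamma_k
\]
are stretchings of it, so they are in $\Lg$. At every position after $\sigma_0\gamma_0$, at least one of them has the letter $\tG$.

Let $f(i)$ be $1$, $2$ or $4$ according as $\sigma'_i$ is $\tL$, $\tE$ or $\tG$. Let $h(i)$ be $3$, $2$ or $0$ according as $\sigma''_i$ is $\tL$, $\tE$ or $\tG$. Then $(f:2)=\sigma'$ and $(2:h)=\sigma''$, so $a_f\leq a_2\leq a_h$. By transitivity, $\rho=(f:h)$ is in $\Lg$. Moreover $f(i)>h(i)$ for all large $i$, so $\rho$ ends with $\tG^\omega$.

Finally, let $g(i)$ be $2$, $1$ or $0$ according as $\rho_i$ is $\tL$, $\tE$ or $\tG$. Then $(1:g)=\rho$ and $(g:3)=\tL^\omega$, so $a_1\leq a_g\leq a_3$ and $a_g\in I$. Since $g$ is eventually $0$, the tree $a_g$ is a patchwork along $\pi$ with pieces in $Z$ and last piece $a_0$. Hence $a_g\in Z$ and $a_g\sim_j a_0$. This gives $a_1\in D_{a_0}$, contradicting \eqref{eq:escape}.
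\end{proof}

\subsubsection*{Frozen nodes}
Enumerate the nodes as $u_0,u_1,\dots$, and define cofinal sets $I=Y_0\supseteq Y_1\supseteq\cdots$ as follows. Suppose that, for some labelling $p_n$ of $C_{u_n}$, the trees of $Y_n$ that agree with $p_n$ on $C_{u_n}$ form a cofinal set. Then choose such a $p_n$, let $Y_{n+1}$ be this set, and say that stage $n$ \emph{succeeds}. Otherwise let $Y_{n+1}=Y_n$.

Any finitely many of the sets $Y_n$ and $I\cap\uc z$, for $z\in I$, have a common element. Let $\U$ be an ultrafilter on $I$ containing them all. We say ``almost all $a$'' for ``all $a$ in some member of $\U$''. For a function $\phi$ on $I$ with finite range, $\lim_a\phi(a)$ is its value at almost all $a$. Every member of $\U$ is cofinal, and for every tree $z$,
\begin{equation}\label{eq:member}
z\in I\iff z\leq a\text{ for almost all }a\iff s_0\in\lim\nolimits_a\tau(z,a).
\end{equation}

Define a tree $p$ by $p(u)=\lim_a a(u)$. Call $u$ \emph{frozen} if almost all $a$ agree with $p$ on $C_u$. If stage $n$ succeeds, then $u_n$ is frozen and $p_n$ is the restriction of $p$. Conversely, if $u_n$ is frozen, then the trees of $Y_n$ that agree with $p$ on $C_{u_n}$ form a member of $\U$, so stage $n$ succeeds. Hence
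\begin{equation}\label{eq:Yn}
Y_n=\{a\in I: a\text{ agrees with }p\text{ on }C_{u_m}\text{ for each frozen }u_m\text{ with }m<n\}.
\end{equation}
Let $T$ be the set of nodes that are not frozen. The children of a frozen node are frozen, and a node with two frozen children is frozen. So $T$ is the union of the branches it contains.

\begin{lem}\label{lem:branches}
$T$ contains finitely many branches.
\end{lem}

\begin{proof}
Otherwise, by compactness, these branches accumulate at a branch $\pi\subseteq T$. Then infinitely many nodes of $T$ are \emph{side nodes} of $\pi$, that is, children of nodes of $\pi$ that are not on $\pi$. For each region $R$, put
\[
R^\tE=\lim\nolimits_a\tau_R(a,a),\qquad R^\tL=\lim\nolimits_a\lim\nolimits_b\tau_R(a,b),\qquad R^\tG=\lim\nolimits_a\lim\nolimits_b\tau_R(b,a).
\]
Limits commute with finite products, so each of these is multiplicative over consecutive regions. By Ramsey's theorem there are nodes $\eps=v_0<v_1<\cdots$ on $\pi$ such that $(R^\tL,R^\tE,R^\tG)$ has the same value $(e_\tL,e_\tE,e_\tG)$ for all $R=[v_i,v_k)$ with $1\leq i<k$. These three types are idempotent. Let $R_i=[v_i,v_{i+1})$. After discarding some of the $v_i$ with $i\geq 4$, we may assume that $R_3$ contains a side node $u_N\in T$. Then $C_{u_N}\subseteq R_3$. We show that stage $N$ succeeds, which is a contradiction.

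Call $a$ \emph{generic on $R$} if
\[
a\in Y_N,\qquad\tau_R(a,a)=R^\tE,\qquad\lim\nolimits_b\tau_R(a,b)=R^\tL,\qquad\lim\nolimits_b\tau_R(b,a)=R^\tG .
\]
Say that $a$ is \emph{beyond $z$ on $R$} if
\[
\tau_R(z,a)=\lim\nolimits_b\tau_R(z,b)\qquad\text{and}\qquad\tau_R(a,z)=\lim\nolimits_b\tau_R(b,z).
\]
For fixed $R$ and $z$, almost all $a$ have both properties. If $z$ is generic and $a$ is beyond $z$ on $R$, then $\tau_R(z,a)=R^\tL$ and $\tau_R(a,z)=R^\tG$. We need two facts about a patchwork $d$ along $\pi$.
\begin{enumerate}
\item[(a)] \emph{If each piece is generic on its region, then $d\in Y_N$.} By multiplicativity, $\lim_b\tau(d,b)=C_\eps^\tL$. This type contains $s_0$ by \eqref{eq:member}, applied to the elements of $I$. So $d\in I$, again by \eqref{eq:member}. The cone of a frozen node avoids $\pi$, and so lies within one region of $d$. Thus $d\in Y_N$ by \eqref{eq:Yn}.
\item[(b)] \emph{If $z\in I$ and each piece is beyond $z$ on its region, then $z\leq d$.} Indeed, by multiplicativity, $\tau(z,d)=\lim_b\tau(z,b)$, which contains $s_0$.
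\end{enumerate}

Fix a tree $x$ that is generic on $R_3$. Let $z\in I$ be arbitrary. It suffices to find $d'\in Y_N$ with $z\leq d'$ that agrees with $x$ on $R_3$. For each region $R$, choose in turn three trees $\ell_R$, $m_R$, $h_R$ (low, middle, high) that are generic on $R$, each of them beyond $z$, $x$ and the earlier ones on $R$. We omit the subscript when the region is clear. On $R_i$ with $i\geq1$, the pairs $(\ell,m)$ and $(m,h)$ have type $e_\tL$, the pairs $(m,\ell)$ and $(h,m)$ have type $e_\tG$, and $(m,m)$ has type $e_\tE$. On $R_3$, the pair $(m,x)$ has type $e_\tG$.

For $n\geq2$, let $y_n$ be the patchwork with pieces
\[
m\text{ on }R_0,\dots,R_{2n-1},\qquad\ell\text{ on }R_{2n},\qquad h\text{ on }R_{2n+1},\qquad m\text{ on }C_{v_{2n+2}}.
\]
By (a), $y_n\in X$. For $n<n'$, the tree $y_{n'}$ has piece $m$ on $R_0,\dots,R_{2n+1}$, so
\[
\tau_{[v_1,v_{2n+2})}(y_n,y_{n'})=e_\tE\,e_\tL\,e_\tG,\qquad
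\tau_{[v_1,v_{2n+1})}(y_{n'},y_n)=e_\tE\,e_\tG=e_\tE\,e_\tE\,e_\tG .
\]
As $X$ has no infinite antichain, $y_n$ and $y_{n'}$ are comparable for some $n<n'$. In either direction, we obtain $b\leq b'$ with $\{b,b'\}=\{y_n,y_{n'}\}$, and $j\in\{2n,2n+1\}$, such that
\[
\tau_{[v_1,v_{j+1})}(b,b')=e_\tE\,e\,e_\tG\qquad\text{with }e\in\{e_\tE,e_\tL\}.
\]

Define $d$ and $d'$ from $b$ and $b'$ by changing only the pieces on $R_1,\dots,R_j$, as follows:
\[
\begin{array}{c|cccc}
 & R_1 & R_2 & R_3 & R_4,\dots,R_j\\\hline
d & m & m & m & m\\
d' & m & m\text{ if }e=e_\tE,\ \ h\text{ otherwise} & x & \ell
\end{array}
\]
The type of $(d,d')$ on $[v_1,v_{j+1})$ is $e_\tE\,e\,e_\tG^{\,j-2}=e_\tE\,e\,e_\tG$. Nothing has changed outside this block, so $\tau(d,d')=\tau(b,b')$ and $d\leq d'$. By (b), $z\leq d$, and by (a), $d'\in Y_N$. Thus $d'$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
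Apply Lemma~\ref{lem:tail} to the finitely many branches of $T$. Let $q$ be the resulting tree and $Z$ the resulting cofinal set. For each node $w$, let
\[
\lambda(w)=\lim\nolimits_a\tau_{C_w}(q,a).
\]
Then $P=(T,p,q,\lambda)$ is a tree over a finite alphabet that depends only on $\A$.

A \emph{cut} is a finite set $W\subseteq T$ of pairwise incomparable nodes that meets every branch of $T$. Let $H_W$ be the set of nodes outside the cones $C_w$, for $w\in W$. It consists of the finitely many proper ancestors of nodes of $W$, together with finitely many cones of frozen nodes. (If $T$ is empty, then $W$ is empty and $H_W$ is the cone of the frozen root.) Therefore almost all $a$ satisfy
\begin{equation}\label{eq:cut}
a\text{ agrees with }p\text{ on }H_W,\qquad\text{and}\qquad\tau_{C_w}(q,a)=\lambda(w)\text{ for all }w\in W.
\end{equation}

Say that a tree $b$ \emph{fits} $W$ if it agrees with $q$ on $C_w$ for all $w\in W$. If $b$ fits $W$ and $a$ satisfies \eqref{eq:cut}, then $b\leq a$ is equivalent to the following condition, which does not mention $a$:
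\begin{itemize}
\item[$(*)$] $\A$ has a run on the restriction of $(b,p)$ to $H_W$ that starts in $s_0$, satisfies the parity condition on all branches inside $H_W$, and reaches each $w\in W$ in a state of $\lambda(w)$.
\end{itemize}
By \eqref{eq:member}, a tree that fits $W$ is therefore in $I$ if and only if it satisfies $(*)$.

Let $\theta(z,P)$ state that there are a cut $W$ and a tree $b$ such that $b$ fits $W$, $(*)$ holds, and $z\leq b$. This is an MSO formula computable from $\A$. We have just seen that it implies $z\in I$. Conversely, let $z\in I$, and take $b\in Z$ with $z\leq b$. For large $n$, the tree $b$ fits the cut $W_n=T\cap\{0,1\}^n$. It satisfies $(*)$ because $b\in I$. Hence $\theta(z,P)$ holds.
\end{proof}

\begin{rem}
For each $n$, choose $c_n\in I$ satisfying \eqref{eq:cut} for $W_n$. Each $b\in Z$ is below $c_n$ for large $n$, so $I$ has a countable cofinal subset. In particular, no uncountable ordinal is $\omega$-tree-automatic. Finkel and Todor\v{c}evi\'c \cite{FT12} proved this for injective presentations and asked about the non-injective case.
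\end{rem}

\section{Decidability of Coverability}\label{sec:cover}

As in \cite{BFM17}, we run two searches in parallel, one for a covering run and one for an invariant. The second search ranges over the \emph{number} of ideals in the invariant, and not over the ideals themselves.

\begin{thm}\label{thm:cover}
Coverability is decidable for every existentially effective class of WBTS.
\end{thm}

\begin{proof}
Given named states $x$ and $y$, consider for $n\geq0$ and $k\geq1$ the sentences
\begin{align*}
\alpha_n&:\quad\exists I_0,\dots,I_n\ \Bigl(I_0\subseteq\dc x\ \wedge\ \bigwedge_{j<n}I_{j+1}\subseteq\dc\post(I_j)\ \wedge\ \dc y\subseteq I_n\Bigr),\\
\beta_k&:\quad\exists I_1,\dots,I_k\ \Bigl(\dc x\subseteq I_1\ \wedge\ \bigwedge_{j\leq k}\bigl(\post(I_j)\subseteq I_1\cup\dots\cup I_k\ \wedge\ \dc y\not\subseteq I_j\bigr)\Bigr).
\end{align*}
Let $D=\dc\post^*(x)$, the least invariant containing $x$. If $y\in D$, the downward closures of the states of a covering run witness some $\alpha_n$. If $\alpha_n$ holds, then $I_j\subseteq D$ by induction on $j$, so $y\in D$.

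If $y\notin D$, the ideal decomposition of $D$ given by Theorem~\ref{thm:ET} witnesses some $\beta_k$. If $\beta_k$ holds, then $I_1\cup\dots\cup I_k$ is an invariant that contains $x$ but not $y$, so $y\notin D$. It thus suffices to dovetail the semi-algorithm on all these sentences until one is accepted.
\end{proof}

\begin{thm}\label{thm:classes}
The following classes are existentially effective, and so have a decidable coverability problem:
\begin{enumerate}
\item every ideally effective class of WBTS;
\item the class of all regular WBTS;
\item the class of all semialgebraic WBTS.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The constants of the completion are computable. Its relations are decidable on codes, since an ideal is contained in a finite union of ideals only if it is contained in one of them. So witnesses of an existential sentence can be found by enumeration.

(2) Let $\theta$ be given by Theorem~\ref{thm:def}. MSO can express that $\{z:\theta(z,P)\}$ is an ideal of $X$, and every ideal has this form. The constants and relations of the completion are MSO-definable in terms of such parameters $P$. Every first-order sentence about the completion thus translates into an MSO sentence, which is decided by Rabin's theorem.

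(3) We use the definability of types over the real field \cite{Dri86,MS94}: for every semialgebraic $S\subseteq\R^n\times\R^n$ and every ultrafilter $\U$ on $\R^n$, the set $\{z:\{a:(z,a)\in S\}\in\U\}$ is semialgebraic, with real parameters allowed. Given an ideal $I$, take $S$ to be $\leq$, and let $\U$ contain $I\cap\uc z$ for all $z\in I$. The resulting set is $I$, so every ideal is semialgebraic.

Now let $\varphi$ be $\exists I_1,\dots,I_k\,\psi$ with $\psi$ quantifier-free. Enumerate all $k$-tuples of formulas of the ordered field. For each tuple, use Tarski's decision procedure to test whether some real parameters make these formulas define ideals that satisfy $\psi$. Some test succeeds if and only if $\varphi$ holds.
\end{proof}

Item (1) is the theorem of \cite{BFM17}. Items (2) and (3) contain systems with uncountably many ideals, to which that theorem cannot apply. For regular systems we obtain more.

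\begin{cor}\label{cor:regular}
Given a regular WBTS and regular sets of states $A$ and $B$, it is decidable whether some state of $B$ is coverable from some state of $A$. Moreover, $\dc\post^*(A)$ and $\pre^*(\uc B)$ are regular.
\end{cor}

\begin{proof}
Call a set \emph{$k$-definable} if it equals $\{z:\theta(z,P_1)\vee\dots\vee\theta(z,P_k)\}$ for some $P_1,\dots,P_k$. By Theorems~\ref{thm:ET} and~\ref{thm:def}, every downward closed set is $k$-definable for some $k$. For fixed $k$, MSO can quantify over $k$-definable sets. So we can decide, for each $n$, whether a run of length $n$ leads from $A$ to $\uc B$. We can also decide, for each $k$, whether some $k$-definable invariant contains $A$ and avoids $B$. Exactly one of the two searches succeeds.

If $\dc\post^*(A)$ is $k$-definable, then it is the intersection of all $k$-definable invariants containing $A$. This is an MSO definition without parameters. Likewise, for a suitable $k$, the set $X\setminus\pre^*(\uc B)$ is the union of all $k$-definable invariants disjoint from $B$.
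\end{proof}

An automaton for $\dc\post^*(A)$ cannot be computed in general. Reset nets are regular WSTS, and such an automaton would decide their boundedness problem, which is undecidable \cite{DFS98}.

\section{Limits of Decidability}\label{sec:limits}

\subsection{Rational transitions}

A relation on finite words is \emph{rational} if it is accepted by a finite transducer, whose two heads may move independently. Synchronous automata cannot be replaced by such transducers in Theorem~\ref{thm:classes}, even over a linear ordering.

\begin{thm}\label{thm:rational}
Coverability is undecidable for strongly monotone WBTS $(\Sigma^*,\to,\lex)$ whose transition relation is rational.
\end{thm}

\begin{proof}
A deterministic queue machine has a finite set $Q$ of states, an initial state, an alphabet $\Gamma$, an initial content $w_0\in\Gamma^+$ and a function $\delta\colon Q\times\Gamma\to Q\times\Gamma^*$. In state $s$, it removes the first letter $a$ of its queue, enters $s'$ and appends $w$, where $\delta(s,a)=(s',w)$. Such machines simulate Turing machines, so it is undecidable whether a given absorbing state $s_{\mathrm{halt}}$ is reached.

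Let $\Sigma$ consist of $\Gamma$ and three new letters $0,1,\top$, ordered so that $0<1$ and $\top$ is largest. Put $\delta(s,a)=(s,\eps)$ for the new letters. Fix a map $c\colon\Sigma\to\{0,1\}^k$ such that $a<b$ implies $c(a)\prec c(b)$. For $u=a_1\cdots a_n$, run $\delta$ on $u$ from the initial state, let $w_1,\dots,w_n$ be the words output, and set
\[
F(u)=w_0\,c(a_1)w_1\cdots c(a_n)w_n .
\]
Call $u$ \emph{halting} if this run ends in $s_{\mathrm{halt}}$. The function $F$ increases length, and it preserves both the prefix relation and $\prec$. The words $F^n(\eps)$ therefore converge to an infinite word $\alpha$. Erasing the new letters from $\alpha$ leaves the sequence of all letters that ever enter the queue. So the machine reaches $s_{\mathrm{halt}}$ if and only if $\alpha$ has a halting prefix.

Consider the rational relation
\[
K=\{(u,F(u)):u\in\Sigma^*\}\cup\{(F(u),u):u\in\Sigma^*\}\cup\{(u,F(u)z):u\text{ halting},\ z\in\Sigma^*\}.
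\]
Let $u\to v$ if $(u',v)\in K$ for some $u'\lex u$. This relation is strongly monotone. It is rational, as a composition of rational relations \cite{EM65}. We claim that $\top$ is coverable from $\eps$ if and only if the machine reaches $s_{\mathrm{halt}}$.

If it does, then $u=F^n(\eps)$ is halting for some $n$. As $F(u)=F^{n+1}(\eps)$ is a prefix of $F^{n+1}(\top)$, we have $\eps\to^*u\to F^{n+1}(\top)\to^*\top$.

Suppose that it does not. Every finite word $u$ satisfies exactly one of three conditions: $u$ is a prefix of $\alpha$, or $u\prec\alpha$, or $\alpha\prec u$. Comparing $u$ with $F^n(\eps)$ for large $n$ shows that $F(u)$ satisfies the same condition as $u$. Let $D$ be the set of words satisfying one of the first two. It is downward closed, contains $\eps$, and does not contain $\top$. It is closed under the first two parts of $K$. If $u\in D$ is halting, then $u$ is not a prefix of $\alpha$, so $u\prec\alpha$ and $F(u)z\prec\alpha$ for all $z$. Hence $D$ is an invariant, and $\top$ is not coverable.
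\end{proof}

In these systems principal ideals are regular, inclusion of regular ideals is decidable, and $\dc\post$ effectively preserves regularity. So it is not enough to impose the conditions of ideal effectiveness on a subfamily of ideals closed under $\dc\post$.

\subsection{Decidable first-order theories}

For a class of WSTS in which all states are named, coverability is decidable as soon as the first-order theories of the systems, with names as constants, are uniformly decidable. Indeed, every invariant is the complement of $\uc B$ for a finite set $B$, so invariants can be enumerated and checked. This fails for WBTS.

\begin{prop}\label{prop:fo}
There is a class of deterministic, strongly monotone, linearly ordered WBTS, with all states named and with uniformly decidable first-order theories, for which coverability is undecidable.
\end{prop}

\begin{proof}
The names are the pairs $(c,n)\in\{0,1\}\times\Z$. If the $i$th Turing machine halts after $t$ steps, let $\Sy_i$ have the ordering $\Z$, with $(c,n)$ naming $n+ct$. Otherwise, let $\Sy_i$ have the ordering $\{0,1\}\times\Z$, ordered lexicographically, with each pair naming itself. In both cases $\to$ is the successor function. Then $(1,0)$ is coverable from $(0,0)$ if and only if the machine halts.

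Discrete linear orderings without endpoints admit effective quantifier elimination in the language with the successor function. The successor of $(c,n)$ is $(c,n+1)$, so every sentence reduces to comparisons between names. The only nontrivial ones compare $(0,n)$ with $(1,n')$, and these are decided by running the machine for $|n-n'|$ steps.
\end{proof}

\subsection{Infinite antichains}

The proof of Theorem~\ref{thm:cover} is valid relative to any oracle, as is that of \cite{BFM17}. Both relativized statements fail over every ordering that has an infinite antichain.

\begin{thm}\label{thm:converse}
Let $(X,\leq)$ have an infinite antichain. There are an oracle $O$ and a class of strongly monotone systems over $(X,\leq)$ that is existentially effective relative to $O$, but whose coverability problem is undecidable relative to $O$. If $X$ and $\ideals(X)$ are countable, the class can also be made ideally effective relative to $O$.
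\end{thm}

\begin{proof}
Take a countably infinite antichain $A$. If some ideal $K$ contains infinitely many of its elements, replace $A$ by $A\cap K$, and call this the \emph{bounded case}. Write $A=\{y,a_0,a_1,\dots\}$, and name a countable set of states containing $A$.

For $t\in\N\cup\{\infty\}$, let $s_t(n)=y$ if $n=t$, and $s_t(n)=a_{n+1}$ otherwise. The system $\Sy_t$ has a transition $z\to s_t(n)$ whenever $z\geq a_n$. In the bounded case it also has transitions from every $z\notin\dc A$ to every element of $K$. This system is strongly monotone, and $y$ is coverable from $a_0$ if and only if $t<\infty$.

Let $I$ be an ideal. In the bounded case, if $I\not\subseteq\dc A$, then $\post(I)=K$ for all $t$. In every other situation $I$ contains finitely many $a_n$, because an ideal inside $\dc A$ contains at most one, and $\post(I)=\{s_t(n):a_n\in I\}$. Thus $\post(I)$ is the same in $\Sy_t$ as in $\Sy_\infty$ for all large $t$. An existential sentence $\varphi$ involves finitely many witnesses and constants. So, if it holds in the completion of $\Sy_\infty$, then it holds in that of $\Sy_t$ for all $t$ from some bound $N(\varphi)$ on.

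Let $O$ encode the existential theories of the completions of all $\Sy_t$, together with the function $N$. Let $t(i)$ be the halting time of the $i$th machine with oracle $O$, and consider the class $(\Sy_{t(i)})_{i\in\N}$. Its coverability problem is at least as hard as the halting problem relative to $O$. To semi-decide $\varphi$ for index $i$, simulate the $i$th machine. If it halts at time $t$, consult the theory for $\Sy_t$. If $\varphi$ holds for $\Sy_\infty$ and the machine is still running after $N(\varphi)$ steps, accept.

For the last claim, name all states and number all ideals. Let $O$ also encode inclusion, the map $x\mapsto\dc x$, the enumeration of $A$, and, for each ideal $I$, either the fact that $\post(I)=K$ or the finite set $\{n:a_n\in I\}$. Then $\dc\post(I)$ is computable from $O$, since $s_{t(i)}(n)$ is determined by $n$ steps of simulation.
\end{proof}

\section{Termination and Boundedness}\label{sec:term}

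A system \emph{terminates} from $x$ if no infinite run starts at $x$, and it is \emph{bounded} from $x$ if $\post^*(x)$ is finite. Both problems are undecidable for finitely branching, post-effective WBTS with strong and strict monotonicity \cite[Lemma~5.1]{BFM17}. For regular WBTS, the two problems behave differently.

\begin{thm}
Termination is decidable for finitely branching regular WBTS with transitive monotonicity.
\end{thm}

\begin{proof}
By K\"onig's lemma, the system terminates from $x$ if and only if, for some $n$, no run of length $n$ starts at $x$. For each $n$ this is an MSO sentence.

By transitive monotonicity, the set of states that start an infinite run is upward closed. Its complement in $X$ is therefore $k$-definable for some $k$, in the sense of the proof of Corollary~\ref{cor:regular}. So the system does not terminate from $x$ if and only if, for some $k$, there is a $k$-definable set $D$ such that $x\notin D$ and every state of $X\setminus D$ has a successor in $X\setminus D$. For each $k$ this is again an MSO sentence. We run the two searches in parallel.
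\end{proof}

\begin{prop}
Boundedness is undecidable for finitely branching regular WBTS with strong and strict monotonicity and a partial ordering.
\end{prop}

\begin{proof}
Write the configurations of a deterministic Turing machine as finite words, so that steps form a regular relation and never decrease length. Let the transitions be these steps together with all loops $x\to x$. Put $x\leq x'$ if $x=x'$ or $|x|>|x'|$. The words of an antichain have equal length, so antichains are finite. If $x\to y$ and $x<x'$, then $x'\to x'$ and $x'>y$, which gives strong and strict monotonicity. The system is bounded from the initial configuration if and only if the machine uses bounded space, and this is undecidable.
\end{proof}

\section{Conclusion}\label{sec:conc}

Deciding coverability in a WBTS does not require an enumeration of its ideals. For regular and semialgebraic systems, monotonicity and the absence of infinite antichains suffice. In particular, lexicographically ordered words can serve as states or weights when the transitions are synchronous, while rational transitions lead to undecidability.

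Two questions are left open. First, our algorithms take the absence of infinite antichains as a promise: they are always sound, and the promise ensures that they halt. This property is decidable for orderings on finite words and finite trees, by evaluating a Ramsey quantifier \cite{BGLZ22}. We do not know whether it is decidable on infinite trees. Second, we give no complexity bounds. It would be useful to bound the number of ideals needed in an invariant for concrete models, beginning with VASS weighted by words.

\end{document}
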